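\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Existence, Uniqueness and Nonlinear Stability of Compactons of Fifth-Order Nonlinear Dispersive Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hamiltonian fifth-order equations of $K(m,n,p)$ type. Assuming a spectral conjecture, Dey and Khare argued that their explicit cosine compactons are linearly stable. Those solutions require $m=n=p$ and a relation among the coefficients. Here we treat open sets of coefficients, where in general no formula for the wave is known. We construct compactons and show that each one minimizes the action among all functions of the same height. Hence the linearized operator has at most one negative direction, and growth of the momentum with the speed implies nonlinear orbital stability for as long as solutions exist. When $m+p=2n$ and $m<p+8$, we give an explicit necessary and sufficient condition for existence, and prove that the compacton of each speed is unique, is the global minimizer of the energy at its momentum, and is stable. This covers $m=n=p=k$ for every $k>1$. The threshold is sharp: for $m>p+8$ and focusing convection, compactons exist and are nonlinearly unstable.
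\end{abstract}

\section{Introduction}

Compactons are solitary waves that vanish outside a bounded interval. Rosenau and Hyman [1] found them in the $K(m,n)$ equations
\begin{equation}
u_t+(u^m)_x+(u^n)_{xxx}=0,
\end{equation}
whose dispersion switches off at $u=0$; see [2] for a recent account. Keeping the next dispersive term gives the $K(m,n,p)$ equations [3,4]
\begin{equation}\label{Kmnp}
u_t+c_1(u^m)_x+c_2(u^n)_{xxx}+c_3(u^p)_{xxxxx}=0 .
\end{equation}
Dey and Khare [5] examined stability for the Hamiltonian counterpart of Eq.~(\ref{Kmnp}),
\begin{equation}\label{pde}
\begin{split}
u_t&=\partial_x\frac{\delta H}{\delta u},\\
H&=\int\Big[\frac{\delta\,u^{m+1}}{m+1}+\alpha u^{n-1}u_x^2+\beta u^{p-3}u_x^4+\gamma u^{p-1}u_{xx}^2\Big]dx ,
\end{split}
\end{equation}
which conserves $H$ and the momentum $P=\frac12\int u^2dx$. They took $m=n=p=k$ with $2\le k\le5$, and the waves
\begin{equation}\label{cos}
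u=A\cos^{4/(k-1)}\big(B(x-Dt)\big),\qquad |B(x-Dt)|\le\pi/2 .
\end{equation}
Following Karpman [6], they inferred linear stability from the condition $dP/dD>0$. That step needs the linearized operator $\hat L$ to have only one negative eigenvalue, which they left as a conjecture. Their two conditions presuppose $D>0$ and $\gamma>0$, and we too consider waves with $\gamma D>0$.

The waves (\ref{cos}) exist only when the coefficients obey an algebraic relation. One would therefore like to know whether stable compactons survive a change of the coefficients, whether they are stable nonlinearly, and at which powers stability is lost. The rigorous answers known to us concern third-order equations. For $\beta=\gamma=0$ and $n=3$, Germain, Harrop-Griffiths and Marzuola [7] showed that the energy minimizers for $m<7$ are compactons, which gives orbital stability as long as the flow is defined. Hakkaev, Ramadan and Stefanov [8] showed that spectral stability holds there exactly for $m\le7$. Pelinovsky et al.\ [9] treated the sublinear KdV equation. At fifth order, Cooper, Hyman and Khare [10] found further explicit compactons and studied them with trial functions and simulations, and Galaktionov [11] studied oscillatory compactons of equations like Eq.~(\ref{Kmnp}).

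In this paper we answer the three questions for Eq.~(\ref{pde}), under the assumptions (\ref{ass}) below. The main tool is an identity, built from the compacton itself, that writes $H$ as a perfect square plus a first-order energy which is convex in $u_x$. It is an instance of Weierstrass's method of fields of extremals. We bound the first-order energy through the maximum of $u$, as Sz.-Nagy did [12], and trap that maximum by conserved quantities, as Constantin and Strauss did for peakons [13]. Lowering the order of a scale-invariant fourth-order equation by using $u$ as the variable, and completing squares with explicit functions, are known devices; see Benguria et al.\ [14]. We know of no Cauchy theory for Eq.~(\ref{pde}) near a compacton. As in [7], our dynamical statements apply to solutions for as long as they exist.

Sec.~2 introduces similarity variables, describes the shape of the compactons and proves their existence. Sec.~3 contains the minimum principle and the results on stability, uniqueness and instability. Sec.~4 summarizes them and lists what is left open.

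\section{Some General Properties}

Rescaling time, we set $\gamma=1$, so that the waves of interest have $D>0$. Throughout we assume
\begin{equation}\label{ass}
\begin{gathered}
m>1,\quad p>1,\quad q\equiv2n-p>1,\quad \beta_0\equiv\beta+\tfrac19(p-2)^2>0,\\
\text{and either }\ \delta\le0\ \text{ or }\ m=q .
\end{gathered}
\end{equation}
The exponents are real and $\alpha$ is arbitrary. The case $m=q$, that is $m+p=2n$, is the scale-invariant family singled out in [5]. Where $u<0$, we replace $u$ by $|u|$ in $H$ and in the formulas derived from it. All densities are zero where $u=0$.

We first fix the energy space. Let $X$ consist of the continuous $u\in L^2(\mathbb R)$ for which $w=|u|^{(p+1)/2}$ lies in the Sobolev space $H^2(\mathbb R)$, with the distance
\[
\|u_1-u_2\|_{L^2}+\|w_1-w_2\|_{H^2}.
\]
Convergence in $X$ implies uniform convergence. Put $z=w_x^2/w$. At a finite endpoint $x_0$ of a component of $\{w>0\}$ we have $w=w_x=0$, so $w^{2/3}=o(|x-x_0|)$. By the mean value theorem, $w_x^3/w=\frac{27}{8}[(w^{2/3})_x]^3$ tends to zero along a sequence approaching $x_0$. The same holds at an infinite endpoint, since $w\to0$. Integrating $(w_x^3/w)_x=3zw_{xx}-z^2$ between such points gives the known relations (cf.\ [15])
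\begin{equation}\label{z}
\int z^2dx=3\int zw_{xx}\,dx,\qquad \|z\|_{L^2}\le3\|w_{xx}\|_{L^2}.
\end{equation}
If $u_i\to u$ in $X$, then $z_i$ is bounded in $L^2$ and tends to $z$ pointwise on $\{w>0\}$, while $w_{xx}=0$ a.e.\ on $\{w=0\}$. So Eq.~(\ref{z}) gives $\|z_i\|\to\|z\|$, and $z_i\to z$ in $L^2$. The last two terms of $H$ are a quadratic form in $w_{xx}$ and $z$, and the $\alpha$ term is a multiple of $z|u|^{(q+1)/2}$. Hence $H$ is finite and continuous on $X$.

We now introduce the constants
\[
\kappa=1+\frac{n-p}{2},\qquad \mu=n+\kappa=\frac{3q+p+4}{4},\qquad \nu=3-\kappa=\frac{p+8-q}{4},
\]
the similarity variable $v=-u_x/u^\kappa$, and a dot for the derivative $u^{1-\kappa}\partial_x$. Then $\dot u=-uv$ and $u_{xx}=u^{2\kappa-1}(\kappa v^2-\dot v)$. If $\Gamma$ is smooth and $|\Gamma(v)|\le C(1+|v|^3)$, then
\begin{equation}\label{parts}
\int u^{q+1}\big[\Gamma'(v)\dot v-\mu v\Gamma(v)\big]dx=0
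\end{equation}
for every $u\in X$ for which the integrand is integrable. Indeed, the integrand is $\partial_x(u^\mu\Gamma(v))$, and $u^\mu v^3$ is a multiple of $w_x^3/w$.

Write $H=E+G$ with $G=\frac{\delta}{m+1}\int u^{m+1}dx$. The density of $E$ is $u^{q+1}[(\dot v-\kappa v^2)^2+\beta v^4+\alpha v^2]$. Using Eq.~(\ref{parts}) with $\Gamma=v^3$, and $\mu-3\kappa=p-2$, we get
\begin{equation}\label{E}
E=\int u^{q+1}\big[\dot v^2+\beta_1v^4+\alpha v^2\big]dx=T+\alpha\int u^{q+1}v^2dx,
\end{equation}
where
\[
\beta_1=\beta_0-\frac{\mu^2}{9},\qquad T=\int u^{q+1}\Big[\Big(\dot v-\frac\mu3v^2\Big)^2+\beta_0v^4\Big]dx .
\]
Since $\beta_0>0$, the density of $T$ is comparable both to $u^{q+1}(\dot v^2+v^4)$ and to $w_{xx}^2+z^2$. The scaling
\begin{equation}\label{scale}
(\Lambda_\lambda u)(x)=\lambda u(\lambda^{\kappa-1}x)
\end{equation}
multiplies $E$, $G$ and $P$ by $\lambda^\mu$, $\lambda^{\mu+m-q}$ and $\lambda^\nu$ respectively.

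Next we turn to travelling waves $u=U(x-Dt)$. Integrating Eq.~(\ref{pde}) twice with both constants zero, as in [5], gives
\begin{equation}\label{first}
2U'(U^{p-1}U'')'-U^{p-1}U''^2-3\beta U^{p-3}U'^4-\alpha U^{n-1}U'^2+F(U)=0,
\end{equation}
where $F(U)=\frac D2U^2+\frac{\delta}{m+1}U^{m+1}$. The derivative of this equation is $U'$ times the Euler--Lagrange equation of the action $S=H+DP$.

By a \emph{compacton} of speed $D>0$ we mean an even $U\in X$ that is a smooth positive solution of Eq.~(\ref{first}) on an interval $(-\ell,\ell)$, has $U'<0$ on $(0,\ell)$, and vanishes elsewhere. We allow $\ell=\infty$, but it will turn out not to occur. The \emph{height} of a function is $\max|u|$, and we write $M=U(0)$.

In the similarity variables Eq.~(\ref{first}) reads
\begin{equation}\label{prof}
2v\ddot v-\dot v^2-2\mu v^2\dot v-3\beta_1v^4-\alpha v^2+f=0,\qquad f=\frac{F(U)}{U^{q+1}} .
\end{equation}
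Put $s=\log(M/U)$, so that $\dot s=v$, and let $g_0$ be the value of $\dot v$ at the crest. Then $f=g_0^2$ at the crest, and so
\begin{equation}\label{f}
f(s)=(g_0^2-\delta_1)e^{(q-1)s}+\delta_1e^{(q-m)s},\qquad \delta_1=\frac{\delta M^{m-q}}{m+1},
\end{equation}
with $g_0^2-\delta_1=\frac12DM^{1-q}>0$. By (\ref{ass}), $f'>0$ for $s\ge0$, and $f'/f\to q-1$ as $s\to\infty$. If $g_0=0$, the Euler--Lagrange equation gives
\begin{equation}\label{flat}
2M^{p-1}U''''(0)=-F'(M)=M^qf'(0)>0,
\end{equation}
and $x=0$ is a strict local minimum. So a compacton has $g_0>0$.

For $x>0$ we use $s$ as the variable and set $r=\dot v/v^2=d(\log v)/ds$, which tends to $+\infty$ as $s\to0$. Eq.~(\ref{prof}) becomes
\begin{equation}\label{ric}
2r'=Q(r)-\zeta,\qquad Q(r)=3\beta_0-3\Big(r-\frac\mu3\Big)^2,\qquad \zeta=\frac{f-\alpha v^2}{v^4}.
\end{equation}
With $\eta=f/v^4$ we have
\begin{equation}\label{zeta}
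\zeta=\eta-\alpha\sqrt{\eta/f}\ \ge-\frac{\alpha^2}{4f},\qquad \zeta'=\frac{f'}{f}\eta-2r(\eta+\zeta).
\end{equation}
The zeros of $Q$ are $\rho_\pm=\mu/3\pm\sqrt{\beta_0}$. We also put $\rho_0=(q-1)/4$ and $\rho_*=\max(\rho_0,\rho_-)$, and note that $\rho_*<\mu/3<\rho_+$.

Consider any solution with $g_0>0$ and $D>0$ for which $v>0$ on the whole range $0<s<\infty$. From $2r'\le Q(r)+\alpha^2/4f$ we see that $r$ is bounded above for $s\ge1$. We also see that $\liminf r\ge\rho_-$, since otherwise $r$ would reach $-\infty$ at a finite $s$.

We claim that $r>0$ everywhere. Suppose first that $\rho_-\le0$ and that $s_0$ is the first zero of $r$. Then $\zeta(s_0)\ge Q(0)\ge0$ and $\zeta'(s_0)>0$. As long as $\zeta>Q(0)$ we have $2r'<2\mu r-3r^2$, so $r<0$, and then $\zeta'>0$ by Eq.~(\ref{zeta}). These inequalities therefore persist for all $s>s_0$, and $r$ reaches $-\infty$ at a finite $s$, a contradiction.

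If $\rho_->0$, then $v$ is eventually increasing and tends to infinity, and we use the sliding method [16]. Suppose $v$ is not nondecreasing. Since also $v\to0$ as $s\to0$, there is a largest $a>0$ such that $v(s_0+a)\le v(s_0)$ for some $s_0>0$. Then $v(s+a)\ge v(s)$ for all $s$, with equality at $s_0$. So $v$ and $r$ take the same values at $s_0$ and $s_0+a$, and $r'(s_0+a)\ge r'(s_0)$. This contradicts Eq.~(\ref{ric}), because $f(s_0+a)>f(s_0)$. Hence $r\ge0$. At a zero of $r$ we would have $r'=0$ and $2r''=-\zeta'<0$, which is impossible. The claim follows.

Now $r$ is bounded for $s\ge1$, so $\log\eta$ is Lipschitz there, and $\int_s^{s+1}\zeta$ is bounded by Eq.~(\ref{ric}). As $\zeta\ge\eta/2-\alpha^2/2f$, it follows that $\eta$ is bounded. In particular $v\ge ce^{\rho_0s}$ for $s\ge1$, and $\zeta=\eta+o(1)$.

Finally, suppose that $\limsup r>\rho$ for some $\rho\in(\rho_*,\mu/3)$. For large $s$, Eq.~(\ref{zeta}) gives $\zeta'=4(\rho_0-r)\zeta+o(1)$, which is negative whenever $r\ge\rho$ and $\zeta\ge Q(\rho)>0$. On a late interval $(s_1,s_2)$ with $r>\rho$ inside and $r=\rho$ at the ends, Eq.~(\ref{ric}) would require $\zeta(s_1)\le Q(\rho)\le\zeta(s_2)$, which is thus impossible. So $r>\rho$ eventually. Then $\eta$ and $\zeta$ tend to zero, and $r\to\rho_+$.

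There are thus two possibilities: $r\to\rho_+$, or $\limsup r\le\rho_*$. The integral $\int U^{q+1}v^4dx$ is a multiple of $\int e^{-\mu s}v^3ds$, so it diverges in the first case and converges in the second. In the second case
\[
dx=U^{1-\kappa}v^{-1}ds\le Ce^{-(p-1)s/4}ds\qquad(s\ge1),
\]
so $\ell<\infty$. Moreover $w_{xx}\in L^2$ because $r$ is bounded, and $w_x\to0$ at the edge because $U^\mu v^3\to0$. So $U\in X$. We have proved the following.

\begin{lemma}\label{shape}
A solution with $v>0$ for all $s>0$ has $\liminf r\ge\rho_-$ and $v\to\infty$. It is a compacton if and only if $r$ does not tend to $\rho_+$. Every compacton has bounded support, across which $v$ increases from $-\infty$ to $\infty$ according to
\begin{equation}\label{g}
\dot v=g(v),\qquad 0<g(v)\le C(1+v^2),
\end{equation}
with a smooth even function $g$.
\end{lemma}

We shall need the two virial relations used in [5], and we check that the edges do not spoil them. Integrating Eq.~(\ref{first}) over the support shows that $S(U(b\,\cdot))$ is stationary at $b=1$, since the boundary term $2U^{p-1}U'U''=O(U^\mu|v|^3)$ vanishes. For the amplitude, let $\chi_N=\chi(s-N)$, $N\ge1$, where $\chi$ is smooth, equals $1$ on $(-\infty,0]$ and vanishes on $[1,\infty)$. Then $\dot\chi_N=O(|v|)$ and $\ddot\chi_N=O(v^2)$. So the first two $\epsilon$-derivatives at $\epsilon=0$ of each term in the density of $S(U+\epsilon\chi_NU)$ are bounded by $C[U^{q+1}(1+v^4)+U^2]$, which is integrable. The first derivative of $S$ is zero by the Euler--Lagrange equation. Dominated convergence now gives:

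\begin{lemma}\label{virial}
For a compacton $U$, the function $S(aU(b\,\cdot))$ is stationary at $a=b=1$. As $N\to\infty$, the first and second variations of each term of $S$ in the direction $\chi_NU$ tend to those in the direction $U$.
\end{lemma}

We now construct compactons by shooting. Fix $M>0$ and define
\begin{equation}\label{omega}
\omega=\frac{\max(-\alpha,0)}{2(\mu-\rho_-)}=\frac{3\max(-\alpha,0)}{3q+p+4+2\sqrt{9\beta+(p-2)^2}} .
\end{equation}
For each $g_0>\sqrt{\max(\delta_1,0)}$, put $D=2M^{q-1}(g_0^2-\delta_1)$ and solve the Euler--Lagrange equation with
\[
U(0)=M,\qquad U'(0)=U'''(0)=0,\qquad U''(0)=-M^{2\kappa-1}g_0 .
\]
The solution is even and satisfies Eq.~(\ref{first}). Let $(0,s_*)$ be the maximal range of $s$ on which it exists with $v>0$. Let $\mathcal A$ be the set of $g_0$ with $s_*<\infty$, and $\mathcal B$ the set with $s_*=\infty$ and $r\to\rho_+$. By Lemma~\ref{shape}, any other $g_0$ gives a compacton. It therefore suffices to show that the disjoint sets $\mathcal A$ and $\mathcal B$ are open and nonempty.

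We have $2r'\le Q(r)+\alpha^2/4g_0^2$. So $s_*<\infty$ forces $r$ to be unbounded below, and conversely one sufficiently negative value of $r$ forces $s_*<\infty$. By continuous dependence, $\mathcal A$ is open.

Every solution in $\mathcal B$ satisfies, for large $s$,
\begin{equation}\label{trap}
r>\mu/3,\qquad (g_0^2+|\delta_1|)e^{(q-1)s}v^{-4}+|\alpha|v^{-2}<Q(\mu/3).
\end{equation}
The left side of the second inequality bounds $\zeta$ and decreases while $r\ge\mu/3$. Hence, if (\ref{trap}) holds at one value of $s$, it persists and $g_0\in\mathcal B$. So membership of $\mathcal B$ is an open condition, jointly in $(g_0,\alpha,\delta)$.

A dilation of $x$ replaces $(g_0,\alpha,\delta)$ by $(1,\alpha/g_0,\delta/g_0^2)$. To show that all large $g_0$ lie in $\mathcal B$, it is thus enough to treat the values $(1,0,0)$. For these, the quantity
\[
\Pi=\frac{e^{-\mu s}}{v}\Big[\Big(\dot v-\frac\mu3v^2\Big)^2-\beta_0v^4-f\Big]=-e^{-\mu s}v^3\Big[\frac{Q(r)}3+\eta\Big]
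\]
tends to zero at the crest, because the first bracket is $O(x^2)$. Eq.~(\ref{ric}) gives $\Pi'=4(\mu/3-\rho_0)e^{-\mu s}v^3\eta>0$. So $Q(r)<0$, and $r>\rho_+$ throughout. Thus $\mathcal B$ is nonempty.

If $\delta<0$, the solution with $g_0=0$ has $U'>0$ at small $x>0$, by Eq.~(\ref{flat}). By continuous dependence, small $g_0>0$ lie in $\mathcal A$.

Suppose instead that $m=q$ and $0\le\delta_1<\omega^2$. We show that $g_0=\omega$ lies in $\mathcal A$. In terms of $K=\rho_-v^2+\omega-\dot v$, Eq.~(\ref{prof}) is
\begin{equation}\label{K}
2v\dot K=2(\mu-\rho_-)v^2K+f-(\omega-K)^2 .
\end{equation}
At the crest $K=\dot K=0$, and expansion to second order gives $\ddot K=f'(0)/2>0$. Since $f>\omega^2$ for $s>0$, $K$ cannot return to zero. If $s_*=\infty$, then Lemma~\ref{shape} and $0<K/v^2=\rho_--r+\omega/v^2$ imply $K/v^2\to0$ and $r\to\rho_-$. But Eq.~(\ref{K}) gives
\[
\frac{d}{ds}\log\frac K{v^2}\ \ge\ \mu-\rho_--\frac{K}{2v^2}-2r\ \longrightarrow\ \mu-3\rho_->0,
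\]
a contradiction. This completes the construction.

\begin{theorem}\label{exist}
If $\delta<0$, or if $m+p=2n$ and $\delta<(m+1)\omega^2$, then Eq.~(\ref{pde}) has a compacton of every height $M>0$.
\end{theorem}

\section{Compacton Stability}

Let $U$ be any compacton, with height $M$, speed $D$ and function $g$ as in Eq.~(\ref{g}). We apply Eq.~(\ref{parts}) with $\Gamma(v)=\int_0^vg$ to an \emph{arbitrary} $u\in X$, as the bound on $g$ permits. Eq.~(\ref{E}) becomes
\begin{equation}\label{square}
\begin{split}
E(u)&=\int u^{q+1}\big[(\dot v-g(v))^2+j(v)\big]dx,\\
j(v)&=\beta_1v^4+\alpha v^2-g(v)^2+2\mu v\Gamma(v).
\end{split}
\end{equation}
Along the compacton $\ddot v=gg'$, and $s$ is a function of $v$ with $ds/dv=v/g$. Eq.~(\ref{prof}) then says exactly that
\begin{equation}\label{legendre}
vj'(v)-j(v)=f(s),\qquad\text{whence}\qquad j''(v)=\frac{f'(s)}{g(v)}>0 .
\end{equation}
Thus $j$ is even and strictly convex on the whole line.

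For $0<u\le M$, let $V(u)$ be the value of $|v|$ on the compacton at level $u$. By Eq.~(\ref{legendre}), $F(u)=u^{q+1}[Vj'(V)-j(V)]$. Adding this to Eq.~(\ref{square}), we obtain for every $u\in X$ of height $M$
\begin{equation}\label{identity}
S(u)=\int u^{q+1}(\dot v-g(v))^2dx+\int u^{q+1}R\,dx+\int\psi(u)|u_x|\,dx,
\end{equation}
where
\[
R=j(|v|)-j(V)-j'(V)(|v|-V),\qquad \psi(u)=u^{q+1-\kappa}j'(V(u)).
\]
Convexity gives $R\ge0$, and $\psi>0$ on $(0,M)$. The last integral in Eq.~(\ref{identity}) is at least $2\int_0^M\psi$, because $|u|$ rises from $0$ to $M$ and returns. For $u=U$ it has exactly this value, and the other two integrals vanish. Therefore
\begin{equation}\label{gap}
S(u)-S(U)\ \ge\ \int u^{q+1}(\dot v-g(v))^2dx,\qquad S(U)>0.
\end{equation}
If $S(u)=S(U)$, then $|u|$ solves the second-order equation $\dot v=g(v)$, with the same data at its crest as $U$. So its highest hump is a translate of $U$. Any further hump would increase the last integral in Eq.~(\ref{identity}).

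The same argument controls near-minimizers. Let $u_i\in X$ have height $M$, with $S(u_i)\to S(U)$ and $P(u_i)\to P(U)$. After translations and changes of sign, $u_i(0)=M$. The $\alpha$ term in Eq.~(\ref{E}) is bounded by $CT^{1/2}$, so $T(u_i)$ is bounded, and $w_i$ is bounded in $H^2$. Pass to a subsequence along which $w_i$ converges in $C^1_{\rm loc}$, and let $J$ be the component containing $0$ of the set where the limit is positive. On compact subintervals of $J$, the $v_i$ converge uniformly, and $\dot v_i-g(v_i)\to0$ in $L^2$ by (\ref{gap}). So the convergence there is in $H^2$, and the limit solves $\dot v=g(v)$. Hence $J=(-\ell,\ell)$ and $u_i\to U$ on $J$.

Convergence of the momenta now gives $u_i\to U$ in $L^2(\mathbb R)$, so $G(u_i)\to G(U)$. The $\alpha$ term converges too, since its part outside a compact $J'\subset J$ is at most $C(\int_{\mathbb R\setminus J'}u_i^2)^{1/2}$. Thus $T(u_i)\to T(U)$. The density of $T$ is nonnegative and converges in $L^1(J')$, so its integral outside $J'$ is small when $J'$ is close to $J$ and $i$ is large. This gives convergence of $w_i$ in $H^2(\mathbb R)$. We have obtained our basic result.

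\begin{theorem}\label{height}
Every compacton $U$ minimizes $H+DP$ among all $u\in X$ of the same height. Up to translation and sign it is the only minimizer, and every minimizing sequence with $P(u_i)\to P(U)$ converges to it in $X$.
\end{theorem}

This settles the spectral question raised in [5]. Let $\langle\hat Ly,y\rangle$ be the second variation of $S$ at $U$ in a direction $y\in C_c^\infty(-\ell,\ell)$. If $y(0)=0$, then $U+\epsilon y$ has height $M+O(\epsilon^2)$, because $U''(0)<0$. A scaling (\ref{scale}) with $\lambda=1+O(\epsilon^2)$ restores the height $M$, and by Lemma~\ref{virial} it changes $S$ by $O(\epsilon^3)$. Theorem~\ref{height} then gives
\begin{equation}
\langle\hat Ly,y\rangle\ge0\qquad\text{whenever }y(0)=0 .
\end{equation}
So \emph{$\hat L$ has at most one negative direction}. For $m=n=p=k$ it has exactly one. Indeed, the second derivative of $S(aU)=a^{k+1}H+a^2DP$ at its stationary point $a=1$ is $-2(k-1)DP<0$, and so $\chi_NU$ is a negative direction for large $N$.

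We now pass to nonlinear stability. Call $u(t)\in X$, $0\le t<t_*$, an \emph{admissible evolution} if it is continuous in the uniform norm, $P$ is constant, and $H(u(t))\le H(u(0))$. Nothing else about Eq.~(\ref{pde}) will be used, so weak solutions that lose energy are included. We call $U$ \emph{stable} if, for every $\epsilon>0$, each admissible evolution starting close enough to $U$ in $X$ stays within distance $\epsilon$ of the translates of $U$. Perturbations may change sign and need not be confined to the support of $U$.

Let $U_M$ be compactons of height $M$ near $M_0$, whose speed $D(M)$ and momentum $P(M)$ are continuously differentiable. Put $\sigma(M)=H(U_M)+D(M)P(M)$. Comparing $U_{M_1}$ with $\Lambda_{M_1/M}U_M$ in Theorem~\ref{height}, and using Lemma~\ref{virial}, we find
\[
\sigma(M_1)\le\sigma(M)+[D(M_1)-D(M)]P(M)+O\big((M_1-M)^2\big).
\]
The case $M=M_0$ bounds $\sigma$ above, and $\sigma>0$. So $E(U_M)$ is locally bounded and the error term is uniform. Exchanging $M$ and $M_1$ gives $\sigma'=D'P$.

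For any $u\in X$ whose height $M$ is near $M_0$, Theorem~\ref{height} applied to $U_M$ gives
\begin{equation}\label{barrier}
H(u)\ge\Phi(M)-D(M)\big[P(u)-P(M_0)\big],
\end{equation}
where $\Phi(M)=\sigma(M)-D(M)P(M_0)$. We have $\Phi(M_0)=H(U_{M_0})$ and $\Phi'(M)=D'(M)[P(M)-P(M_0)]$. If $D'P'>0$ at $M_0$, then $\Phi$ has a strict local minimum there.

Take admissible evolutions with $u_i(0)\to U_{M_0}$. Their heights are continuous in time, so (\ref{barrier}) forces them to tend to $M_0$ uniformly in time. For any times $t_i$, the same inequality gives $H(u_i(t_i))\to H(U_{M_0})$. We rescale $u_i(t_i)$ to height $M_0$ by (\ref{scale}), with factors tending to $1$, and apply Theorem~\ref{height}. It follows that $u_i(t)$ approaches the translates of $\pm U_{M_0}$, uniformly in time. By continuity the sign remains $+$. Thus the slope criterion of [5,6] holds nonlinearly and needs no spectral hypothesis.

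\begin{theorem}\label{slope}
Let a compacton belong to a family, parametrized by height, along which $D$ and $P$ are continuously differentiable. If $D'\ne0$ and $dP/dD>0$ at this compacton, then it is stable.
\end{theorem}

For $m+p=2n$ the family is supplied by scaling. If $U$ is a compacton of height $1$ and speed $D$, then $\Lambda_\lambda U$ is one of height $\lambda$, speed $\lambda^{m-1}D$ and momentum $\lambda^\nu P(U)$. So $dP/dD>0$ precisely when $\nu>0$, that is, $m<p+8$. Assume this, and put $\theta=\nu/\mu\in(0,1)$. Lemma~\ref{virial} gives
\begin{equation}\label{poh}
H(U)=-\theta DP(U)<0 .
\end{equation}
Let $u\in X$ have height $M$ and the same momentum as $\Lambda_\lambda U$. Applying Theorem~\ref{height} to $\Lambda_MU$, and using $\mu-\nu=m-1$, we get
\begin{equation}
H(u)-H(\Lambda_\lambda U)\ge DP(U)\big[(1-\theta)M^\mu+\theta\lambda^\mu-M^{\mu-\nu}\lambda^\nu\big]\ge0
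\end{equation}
by Young's inequality. Equality requires $M=\lambda$, and then $u$ is a translate of $\pm\Lambda_\lambda U$. So each compacton is the only minimizer of $H$ at its momentum. In particular two compactons with equal momenta coincide, and there is just one scaling family.

To decide when this family exists, we use Eq.~(\ref{parts}) with $\Gamma=\rho_-v^3/3+\omega v$. It gives
\[
H(u)=\int u^{m+1}\Big[(\dot v-\rho_-v^2-\omega)^2+\max(\alpha,0)v^2+\frac{\delta}{m+1}-\omega^2\Big]dx .
\]
If $\delta\ge(m+1)\omega^2$, then $H\ge0$, and Eq.~(\ref{poh}) excludes compactons. Together with Theorems~\ref{exist} and \ref{slope}, this gives a complete description.

\begin{theorem}\label{main}
Let $m+p=2n$ and $m<p+8$. Compactons with $D>0$ exist if and only if $\delta<(m+1)\omega^2$, with $\omega$ given by Eq.~(\ref{omega}). There is then exactly one for each $D>0$. Up to translation and sign it is the only global minimizer of $H$ in $X$ at its momentum, and it is stable. This applies in particular to $m=n=p=k$ for every $k>1$.
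\end{theorem}

Two explicit cases illustrate the theorem. For the waves (\ref{cos}), $g=g_0+\rho_0v^2$ and $f=\delta_1+cg^2$, where $c$ has the sign of $D$. Eq.~(\ref{prof}) reduces to
\[
c\rho_0^2=Q(\rho_0),\qquad \alpha=2g_0(\rho_0-\mu+c\rho_0),\qquad \delta_1=(1-c)g_0^2 .
\]
So $D>0$ implies $\beta_0>0$, and all these waves are covered. They occupy only a surface in the open set of $(\alpha,\beta,\delta)$ given by Theorem~\ref{main}. For $k=3$ and $\beta=0$ there is the solution $U=M\cos Bx$ of [10], with $\delta/4=-5B^4-\alpha B^2$ and $D=2M^2B^2(6B^2+\alpha)$. It exists with $D>0$ exactly when $\delta/4<\max(-\alpha,0)^2/36$, in agreement with Eq.~(\ref{omega}).

It remains to show that stability is lost beyond $m=p+8$. Let $h(\lambda)=H(\lambda^{1/2}U(\lambda\,\cdot))$, the energy along the momentum-preserving scaling considered in [5]. The term $T$, the $\alpha$ term and $G$ scale with the powers $(p+7)/2$, $(n+3)/2$ and $(m-1)/2$. By Lemma~\ref{virial}, $h'(1)=0$. For $m+p=2n$, eliminating the $\alpha$ term gives
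\begin{equation}\label{second}
h''(1)=\frac{p+8-m}{8}\big[(p+7)T-(m-1)G\big],
\end{equation}
which is negative if $m>p+8$ and $\delta\le0$. We show that $h''(1)<0$ always implies instability. We follow the Lyapunov functional method of Bona, Souganidis and Strauss [17], with Theorem~\ref{height} in place of their spectral analysis.

Here the equation itself is needed. For $\phi,y\in C_c^\infty(\mathbb R)$, with $u\ne0$ on the support of $y$, define
\[
u_\epsilon(x)=(1+\epsilon\phi'(x))\,(u+\epsilon y)(x+\epsilon\phi(x)).
\]
With $Y'=y$, the local momentum and mass balances of Eq.~(\ref{pde}) take the form
\begin{equation}\label{weak}
\frac{d}{dt}\int\Big(\frac12\phi u^2+Yu\Big)dx=-\frac{d}{d\epsilon}H(u_\epsilon)\Big|_{\epsilon=0}.
\end{equation}
The right side makes sense on $X$. To see this, change the variable to $x+\epsilon\phi(x)$. Near the support of $y$ the density is nondegenerate. Elsewhere it is a combination, with coefficients smooth in $\epsilon$, of $u^2$, $|u|^{m+1}$ and products of two of $w_{xx}$, $z$, $w_x$, $w$, $|u|^{(q+1)/2}$. So $H(u_\epsilon)$, $P(u_\epsilon)$ and their first two $\epsilon$-derivatives are jointly continuous in $(u,\epsilon)$ for small $\epsilon$.

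By a \emph{weak solution} we mean an admissible evolution that is continuous in $X$, bounded in $L^1$, and satisfies Eq.~(\ref{weak}) on every time interval on which $u\ne0$ on the support of $y$. For nonnegative solutions the $L^1$ bound is just conservation of mass.

Choose $\phi=x$ near $[-\ell,\ell]$ and $y=-\frac12\chi_NU$. By Lemma~\ref{virial}, $\partial_\epsilon^2S(U_\epsilon)$ at $\epsilon=0$ tends to $h''(1)<0$ as $N\to\infty$. Define
\[
\Omega(u)=\partial_\epsilon P(u_\epsilon)\big|_{\epsilon=0}=\int\Big(\frac12\phi'u^2+yu\Big)dx .
\]
Then $\Omega(U)\to0$ as $N\to\infty$. We take $N$ large, and add to $y$ small even and odd test functions supported in a fixed compact subinterval of $(-\ell,\ell)$, so that
\[
\partial_\epsilon^2S(U_\epsilon)\big|_{\epsilon=0}<0,\qquad\Omega(U)=0,\qquad\int yU'dx\ne0,\qquad M+y(0)>0 .
\]
The height of $U_\epsilon$ is $M+\epsilon(M+y(0))+O(\epsilon^2)$. Hence there is $\epsilon_0>0$ such that, for all $u$ near $U$, the function $S(u_\epsilon)$ is concave on $|\epsilon|\le\epsilon_0$, and $u_\epsilon$ has height $M$ for some $\epsilon$ in this range. For that $\epsilon$, Theorem~\ref{height} gives
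\begin{equation}\label{lyap}
S(U)\le S(u_\epsilon)\le S(u)+\epsilon_0\,\Big|\partial_\epsilon S(u_\epsilon)\big|_{\epsilon=0}\Big| .
\end{equation}

Take the initial data $\lambda^{1/2}U(\lambda x)$ with $\lambda\ne1$ close to $1$, so that $S(u(0))<S(U)$. Suppose a weak solution stays close to the translates of $U$ for all $t\ge0$. Since $\int yU'\ne0$, the implicit function theorem gives a centre $a(t)$ such that $\tilde u=u(\cdot+a(t),t)$ is near $U$ and $\Omega(\tilde u)=0$. Eq.~(\ref{weak}), with $(\phi',y)$ in place of $(\phi,Y)$, shows that $a$ is continuously differentiable.

The function $I(t)=\int(\frac12\phi\tilde u^2+Y\tilde u)\,dx$ is bounded. Its derivative with respect to $a$ is $-\Omega(\tilde u)=0$. So Eq.~(\ref{weak}) gives
\[
I'(t)=-\partial_\epsilon H(\tilde u_\epsilon)\big|_{\epsilon=0}=-\partial_\epsilon S(\tilde u_\epsilon)\big|_{\epsilon=0}.
\]
By (\ref{lyap}), $|I'(t)|\ge[S(U)-S(u(0))]/\epsilon_0>0$ for all $t$. As $I'$ is continuous, $I$ is unbounded. This contradiction proves our last result.

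\begin{theorem}\label{unstable}
If $h''(1)<0$, then $U$ is unstable: there are $\epsilon>0$ and nonnegative, compactly supported data arbitrarily close to $U$ from which no weak solution stays within distance $\epsilon$ of the translates of $U$ for all $t\ge0$. In particular, for $m+p=2n$, $\delta<0$ and $m>p+8$, compactons exist and all of them are unstable.
\end{theorem}

\section{Conclusions}

Stable compactons of the fifth-order Hamiltonian equation (\ref{pde}) need neither an explicit formula nor a relation among the coefficients. Under the assumptions (\ref{ass}), every compacton minimizes the action at its own height. This proves, in the sense of quadratic forms on the support, the conjecture on $\hat L$ made in [5], and it turns $dP/dD>0$ into a criterion for nonlinear stability.

In the scale-invariant family with $m<p+8$ we have found the exact condition for existence, and shown that the compacton is unique, globally minimizing and stable. For equal exponents this holds for all $k>1$, beyond the range $2\le k\le5$ of [5]. For unequal exponents stability does restrict the powers, as it does for solitons: with $\delta<0$ it is lost above $m=p+8$.

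We have not treated the borderline $m=p+8$, waves with $\gamma D\le0$, parameters outside (\ref{ass}), or Eq.~(\ref{Kmnp}). The results on existence, uniqueness and minimization are unconditional. The dynamical results concern solutions in the stated classes, and we have not constructed such solutions for general data near a compacton.

\section{References}
\begin{enumerate}
\item P. Rosenau and J.M. Hyman, Phys. Rev. Lett. {\bf 70}, 564 (1993).
\item J.M. Hyman, arXiv:2610.17489 (2026).
\item B. Dey, Phys. Rev. E {\bf 57}, 4733 (1998).
\item P. Rosenau and D. Levy, Phys. Lett. A {\bf 252}, 297 (1999).
\item B. Dey and A. Khare, J. Phys. A {\bf 33}, 5335 (2000); patt-sol/9904007.
\item V.I. Karpman, Phys. Lett. A {\bf 210}, 77 (1996).
\item P. Germain, B. Harrop-Griffiths and J.L. Marzuola, Quart. Appl. Math. {\bf 78}, 1 (2020); arXiv:1709.05031.
\item S. Hakkaev, A. Ramadan and A.G. Stefanov, arXiv:2110.03030 (2021).
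\item D.E. Pelinovsky, A.V. Slunyaev, A.V. Kokorina and E.N. Pelinovsky, arXiv:2010.02816 (2020).
\item F. Cooper, J.M. Hyman and A. Khare, Phys. Rev. E {\bf 64}, 026608 (2001); patt-sol/9704003.
\item V.A. Galaktionov, Eur. J. Appl. Math. {\bf 21}, 1 (2010).
\item B. Sz.-Nagy, Acta Sci. Math. (Szeged) {\bf 10}, 64 (1941).
\item A. Constantin and W.A. Strauss, Comm. Pure Appl. Math. {\bf 53}, 603 (2000).
\item R. Benguria, I. Catto, J. Dolbeault and R. Monneau, J. Differential Equations {\bf 205}, 253 (2004); math/0311192.
\item P.-L. Lions and C. Villani, C. R. Acad. Sci. Paris S\'er. I {\bf 321}, 1537 (1995).
\item H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. {\bf 22}, 1 (1991).
\item J.L. Bona, P.E. Souganidis and W.A. Strauss, Proc. R. Soc. London A {\bf 411}, 395 (1987).
\end{enumerate}
\end{document}
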